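\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\dd}{\,\mathrm d}

\title[L\"uck's bound for torsion-free groups]{On the sharpness of L\"uck's logarithmic bound for torsion-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the spectral measure near zero of elements of integral group rings. L\"uck's bound says that the mass of $(0,\varepsilon]$ is $O(1/|\log\varepsilon|)$. Grabowski showed that the exponent is optimal, using groups with torsion. For torsion-free groups the slowest known decay was Dyson's, $1/|\log \varepsilon|^2$. We show that a sum of $k+1$ elements of the $k$-fold iterated wreath product of $\Z$ has mass
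\[
(1+o(1))\,\frac{\pi^2}{24}\,\frac{(\log|\log\varepsilon|)^{k-2}}{(k-2)!\;|\log\varepsilon|^{2}}\,,
\]
so Dyson's rate is not extremal. When $k$ is proportional to $\log|\log\varepsilon|$ we compute the exponent of $|\log\varepsilon|$, which takes every value between Dyson's and L\"uck's. It follows that L\"uck's bound, as an estimate uniform in the element, is sharp up to a power of $\log|\log\varepsilon|$ for torsion-free solvable groups. Whether one fixed element can have an exponent smaller than $2$ is left open.

\medskip
\noindent\emph{AMS subject classification (2020 MSC)}: 20C07, 20E22, 47B80, 60G50, 82B44.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The groups and the operators}

Let $G$ be a countable group. An element $a=\sum_g c_g\,g$ of $\C G$ acts on $\ell^2(G)$ by convolution, with norm at most $\|a\|_1=\sum_g|c_g|$. Its trace $\tau(a)$ is the coefficient of the identity. The spectral measure of $|a|=(a^*a)^{1/2}$ is the probability $\mu_a$ on $[0,\|a\|_1]$ determined by
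\[
\int s^{2m}\,\mu_a(\mathrm ds)=\tau\big((a^*a)^m\big),\qquad m=0,1,\ldots
\]
It does not change if $G$ is replaced by a larger group. We measure small singular values on the logarithmic scale $\G=|\log\varepsilon|$ and set
\[
N_a(\G):=\mu_a\big((0,e^{-\G}]\big),\qquad \G>0 .
\]
If $a\neq0$ has integer coefficients and $G$ is sofic, for example solvable, then
\begin{equation}\label{eq:luck}
N_a(\G)\le\frac{\log\|a\|_1}{\G}\,.
\end{equation}
This is L\"uck's logarithmic bound, proved in \cite{Lu94} for residually finite groups and extended to sofic groups in \cite{ES}. We ask how much it can be improved when $G$ has no torsion.

Let $W_0$ be the trivial group and
\[
W_k:=W_{k-1}\wr\Z=\Big(\bigoplus_{\Z}W_{k-1}\Big)\rtimes\langle t_k\rangle ,
\]
where $t_k$ shifts the coordinates. We identify $W_{k-1}$ with the coordinate of index $0$. The group $W_k$ is finitely generated, solvable and torsion-free, and it embeds in Thompson's group $F$ \cite{GS}. We set $a_0:=1$ and
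\begin{equation}\label{eq:ak}
a_k:=1+t_ka_{k-1}=1+t_k+t_kt_{k-1}+\dots+t_kt_{k-1}\cdots t_1\in\Z W_k .
\end{equation}
Thus $\|a_k\|_1=k+1$. We write $N_k$ for $N_{a_k}$.

\subsection{Our results}

To our knowledge, the strongest lower bounds in the literature are the following.

\begin{theorem}\label{th:old}
\textup{(i)} \textup{(Grabowski \cite{Gra})} For every $\delta>0$ there are a group $G$, an element $a\in\Z G$ and $c>0$ such that $N_a(\G)\ge c\,\G^{-1-\delta}$ for large $\G$.

\textup{(ii)} \textup{(Kotowski and Vir\'ag \cite{KV}; see also the appendix of \cite{Gra})} There are a torsion-free group $G$, an element $a\in\Z G$ and $c>0$ such that $N_a(\G)\sim c\,\G^{-2}$ as $\G\to\infty$.
\end{theorem}

The groups in (i) have arbitrarily large finite subgroups. For torsion-free groups, Theorem~\ref{th:old} leaves room for a general bound with $\G^{2}$ in place of $\G$. Our first result excludes this, even with a constant that depends on the element.

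\begin{theorem}\label{th:fixed}
For every $k\ge2$, as $\G\to\infty$,
\begin{equation}\label{eq:fixed}
N_k(\G)\sim\frac{\pi^2}{24}\,\frac{(\log\G)^{k-2}}{(k-2)!\;\G^2}\,.
\end{equation}
\end{theorem}

The bound \eqref{eq:luck} is uniform in the group and in the element, so to test it we let $k$ grow with $\G$. For $p\in[0,1)$ set
\begin{equation}\label{eq:H}
C_p:=\frac{\pi p}{\sin\pi p}\quad(C_0:=1),\qquad
H(p):=\log C_p=\sum_{m\ge1}\frac{\zeta(2m)}{m}\,p^{2m},
\end{equation}
and for $\lambda>0$ set
\begin{equation}\label{eq:gamma}
\gamma(\lambda):=\max_{0\le p<1}\big(p-\lambda H(p)\big).
\end{equation}
We have $H'(0)=0$, $H''\ge2$ and $H'(p)\to\infty$ as $p\to1$. So the maximum is attained at the unique $p_\lambda\in(0,1)$ with $\lambda H'(p_\lambda)=1$. The function $\gamma$ is continuous and decreases from $1$ to $0$.

\begin{theorem}\label{th:growing}
\textup{(i)} If $\G\to\infty$ and $k/\log\G\to\lambda\in(0,\infty)$, then
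\begin{equation}\label{eq:interp}
N_k(\G)=\G^{-1-\gamma(\lambda)+o(1)} .
\end{equation}

\textup{(ii)} For every sufficiently large $\G$ there is $k\le(\log\G)^2$ such that
\begin{equation}\label{eq:endpoint}
N_k(\G)\ge\frac1{\G\,(\log\G)^5}\,.
\end{equation}
\end{theorem}

For the element in (ii), the right-hand side of \eqref{eq:luck} is at most $3(\log\log\G)/\G$. So at every scale L\"uck's bound is attained, up to a power of $\log\G$, over a torsion-free solvable group. We can also compute the price of a better exponent.

\begin{corollary}\label{cor:price}
For every $p\in(0,1)$,
\[
\lim_{k\to\infty}\Big(\sup_{\G>0}\G^{1+p}N_k(\G)\Big)^{1/k}=\frac{\pi p}{\sin\pi p}\,.
\]
\end{corollary}

Suppose then that $N_a(\G)\le\Psi(\|a\|_1)\,\G^{-1-p}$ holds for all integral elements over all torsion-free solvable groups, or over the single finitely presented group $F$. For $p\in(0,1)$ the function $\Psi$ must grow at least exponentially, whereas for $p=0$ the constant in \eqref{eq:luck} is a logarithm. For $p=1$ no $\Psi$ works, by Theorem~\ref{th:fixed}.

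These results settle the sharpness of \eqref{eq:luck} in its uniform form. They fall short of a torsion-free version of Theorem~\ref{th:old}(i), because the element in Theorem~\ref{th:growing} depends on the scale. We do not know whether a fixed element over a torsion-free solvable group can satisfy $N_a(\G)\ge\G^{-\alpha}$ for large $\G$ with some $\alpha<2$.

\subsection{Background and related work}

The estimate \eqref{eq:luck} is the analytic input of L\"uck's approximation theorem for $L^2$-Betti numbers \cite{Lu94}, where its uniformity is essential. Lott and L\"uck \cite{LL} conjectured that $N_a(\G)$ always decays exponentially in $\G$. For $G=\Z$ this holds uniformly: by Nazarov's form of Tur\'an's lemma \cite{Naz}, an integral element with $k+1$ terms satisfies $N_a(\G)\le Ce^{-\G/k}$. Theorem~\ref{th:old} disproves the conjecture. More recently, Kammeyer \cite{Kam} disproved the determinant approximation conjecture by showing that the logarithms of the singular values need not be uniformly integrable along finite quotients of the Heisenberg group. In the other direction, Bordenave \cite{Bor} gives logarithmic upper bounds for a large class of operators on indicable groups.

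Grabowski uses the idempotents of finite subgroups to cut an operator into finite blocks of prescribed sizes. This tool is not available for $W_k$. The known torsion-free examples come instead from Dyson's singularity for the disordered chain \cite{Dys}, by an observation of Grabowski and Vir\'ag. There, a singular value $e^{-\G}$ is created when a centered random walk rises by $\G$, which takes a time of order $\G^2$. The case $k=2$ of \eqref{eq:fixed} is of this kind, and we claim no novelty for it.

The new point is that this construction can be iterated, with the singular values of $a_k$ serving as the disorder for $a_{k+1}$. The disorder stays exactly critical, since $\int\log s\,\mu_{a_k}(\mathrm ds)=0$ for every $k$. (For commutative coefficients this is a case of a formula of Deninger \cite{Den}.) Dyson's tail $\G^{-2}$ is just heavy enough to make the variance of the next walk infinite, and so each level is more singular than the one below it.

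For a single level, the regularized determinant is the partition function of a random field Ising chain. Its growth rate is the Lyapunov exponent of Derrida and Hilhorst \cite{DH} at the critical point. This exponent is studied by Collin \cite{Col} and by Collin, Giacomin, Greenblatt and Hu \cite{CGGH}, under moment conditions that fail for the law of $\log|a_k|$ when $k\ge2$. As in \cite{CGGH}, we express the growth rate through the invariant law of a centered walk kept between two walls. We also test the invariance equation on a truncated linear function, as is done in \cite[App.~A]{CGGH}. With hard walls this test gives an exact identity, \eqref{eq:equilibrium} below, which needs only a first moment and yields estimates uniform in $k$.

Two further ingredients have known counterparts. The link between rises of a path and two-sided reflection is standard in the theory of truncated variation \cite{LG}. The rate of reflection for a fixed centered L\'evy process, including the heavy-tailed case, is studied by Andersen and Asmussen \cite{AA}. All the facts that we need about one level are proved below.

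\subsection{Plan of the paper}

Section~\ref{sec:tools} reduces the passage from $a_k$ to $a_{k+1}$ to a problem on a reflected walk. In Section~\ref{sec:main} we state three estimates, Propositions~\ref{prop:fixed}, \ref{prop:upper} and~\ref{prop:lower}, and derive our results from them. They are proved in Sections~\ref{sec:fixed}, \ref{sec:upper} and~\ref{sec:lower}.

\section{Tools from random bidiagonal matrices}\label{sec:tools}

In this section $a\in\C G$ and $a':=1+ta\in\C[G\wr\Z]$, where $t$ generates $\Z$. We call $a$ \emph{critical} if $\log s$ is $\mu_a$-integrable with integral zero. In particular $\mu_a(\{0\})=0$ for critical $a$.

\subsection{From the wreath product to a random matrix}

Let $Y_1,Y_2,\ldots$ be independent with law $\mu_a$. Let $B_n$ be the $n\times n$ matrix with $B_n(j,j)=1$, $B_n(j+1,j)=Y_j$ and all other entries zero. Denote its singular values by $s_1,\dots,s_n$.

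\begin{lemma}\label{lem:moments}
For every continuous $f:[0,\infty)\to\R$,
\[
\lim_{n\to\infty}\frac1n\,\E\sum_{i=1}^nf(s_i)=\int f\dd\mu_{a'} .
\]
\end{lemma}

\begin{proof}
All the measures involved are supported in $[0,1+\|a\|_1]$, so it is enough to treat $f(s)=s^{2m}$. Put $U=ta$ and $a^{(j)}=t^{-j}at^j$. Then
\[
Ut^j=t^{j+1}a^{(j)},\qquad U^*t^{j+1}=t^j\,a^{(j)*}.
\]
Expand $((1+U^*)(1+U))^m$ into words in $U$ and $U^*$. Read from right to left, a word is a nearest neighbor path on $\Z$ starting at $0$. If the path ends at $l$, the word equals $t^l$ times a product with a factor $a^{(j)}$ for each step $j\to j+1$ and a factor $a^{(j)*}$ for each step $j+1\to j$. Its trace vanishes unless $l=0$.

A closed path crosses the edge $\{j,j+1\}$ an even number $2n_j$ of times, in alternating directions. Factors from different edges lie in different coordinates of $\bigoplus_\Z G$, so they commute and the trace factorizes over edges. The trace of the word is therefore
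\[
\prod_j\tau\big((a^*a)^{n_j}\big)=\prod_j\int s^{2n_j}\mu_a(\mathrm ds).
\]
The same path gives the same contribution to $\E\,(B_n^*B_n)^m(i,i)$ when $m<i\le n-m$. The other $2m$ diagonal entries are bounded uniformly in $n$.
\end{proof}

\subsection{Small singular values and rises of the walk}

For the rest of the section $a$ is critical. Set $X_j=\log Y_j$ and $S_j=\sum_{i<j}X_i$, and let $X$ have the law of $X_1$. For $\G>0$ define
\[
M_n(\G):=\max\sum_{l=1}^m\big(S_{j_l}-S_{i_l}-\G\big),
\]
where the maximum is over $m\ge0$ and over indices such that
\begin{equation}\label{eq:interlace}
1\le i_1\le j_1<i_2\le j_2<\dots<i_m\le j_m\le n .
\end{equation}
The sequence $\E M_n(\G)$ is superadditive and at most $n\,\E X^+$. Hence
\[
g(\G):=\lim_{n\to\infty}\frac1n\,\E M_n(\G)
\]
exists in $[0,\infty)$.

\begin{lemma}\label{lem:minors}
For $0<r<\G$,
\[
M_n(\G)\le\sum_{i=1}^n\log\max(s_i,e^{-\G})\le M_n(\G-r)+ne^{-r}.
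\]
\end{lemma}

\begin{proof}
Since $\prod_is_i=\det B_n=1$,
\[
\Pi:=\prod_i\max(s_i,e^{-\G})=\prod_i\max\big(1,e^{-\G}/s_i\big)=\max_{0\le m\le n}e^{-m\G}\,\big\|\wedge^mB_n^{-1}\big\| .
\]
We have $B_n^{-1}=DTD^{-1}$, where $D$ is diagonal with entries $(-1)^je^{S_j}$ and $T(j,i)=\mathbf 1_{i\le j}$. Consider the submatrix of $T$ with rows $j_1<\dots<j_m$ and columns $i_1<\dots<i_m$. Each row is a string of ones followed by zeros, and the number of ones is nondecreasing from row to row. So the determinant is $1$ if row $l$ has exactly $l$ ones for every $l$, which is condition \eqref{eq:interlace}, and it is $0$ otherwise.

Thus the nonzero entries of $\wedge^mB_n^{-1}$ are indexed by \eqref{eq:interlace} and have modulus $\exp\sum_l(S_{j_l}-S_{i_l})$. The norm of a matrix is at least the modulus of any entry, which gives the lower bound.

The sequence $2i_1-1,\,2j_1,\,2i_2-1,\,2j_2,\ldots$ is strictly increasing in $\{1,\dots,2n\}$, so there are at most $\binom{2n}{2m}$ nonzero entries. Bounding the norm by the Hilbert--Schmidt norm, we get
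\[
\Pi^2\le e^{2M_n(\G-r)}\sum_m\binom{2n}{2m}e^{-2mr}\le e^{2M_n(\G-r)}(1+e^{-r})^{2n}.\qedhere
\]
\end{proof}

\subsection{The walk between two walls}

We encode the law of $X$ in the function
\[
h(y):=\tfrac12\big(\E|X+y|-|y|\big),\qquad y\in\R .
\]
Since $\E X=0$,
\begin{equation}\label{eq:h}
h(y)=\begin{cases}\E(-X-y)^+=\int_y^\infty N_a(u)\dd u&\text{if }y\ge0,\\[2pt]
\E(X+y)^+&\text{if }y\le0.\end{cases}
\end{equation}
So $h$ is continuous and nonnegative. It is nondecreasing on $(-\infty,0]$, nonincreasing on $[0,\infty)$, and tends to $0$ at $\pm\infty$. Also $\int_\R h=\frac12\E X^2$.

\begin{lemma}\label{lem:equilibrium}
For every $\G>0$ there is a random variable $V$ with values in $[0,\G]$ such that
\begin{equation}\label{eq:equilibrium}
\E\,h(V-x)=g(\G)\qquad\text{for every }x\in[0,\G].
\end{equation}
Consequently, for every probability $w$ on $[0,\G]$,
\begin{equation}\label{eq:test}
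\min_{0\le v\le\G}\int h(v-x)\,w(\mathrm dx)\le g(\G)\le\max_{0\le v\le\G}\int h(v-x)\,w(\mathrm dx).
\end{equation}
\end{lemma}

\begin{proof}
Write $M_j=M_j(\G)$, with $M_0=0$, and let $Q_j=\max_{1\le i\le j}(M_{i-1}+S_j-S_i)$. Then
\[
Q_{j+1}=\max(Q_j+X_j,\,M_j),\qquad M_{j+1}=\max(M_j,\,Q_{j+1}-\G).
\]
The difference $V_j=Q_j-M_j$ satisfies $V_1=0$ and
\[
V_{j+1}=\chi(V_j+X_j),\qquad M_{j+1}-M_j=(V_j+X_j-\G)^+,
\]
where $\chi(z)=\min(\G,z^+)$. So $(V_j)$ is a Feller chain on $[0,\G]$.

Let the law of $V$ be a limit point of the Ces\`aro averages of the laws of the $V_j$, and take $V$ independent of $X$. This law is invariant, that is, $\chi(V+X)$ has the law of $V$. Since $v\mapsto\E(v+X-\G)^+$ is continuous, we also have $g(\G)=\E(V+X-\G)^+$.

For $x\in[0,\G]$ and $z\in\R$ we have $(z-\G)^+=(z-x)^+-(\chi(z)-x)^+$. Take $z=V+X$ and use the invariance:
\[
g(\G)=\E\big[(V-x+X)^+-(V-x)^+\big]=\E\,h(V-x).
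\]
The last step uses $z^+=(|z|+z)/2$ and $\E X=0$. Integrating against $w$ gives \eqref{eq:test}.
\end{proof}

The choices $w=\delta_0$ and $w$ uniform in \eqref{eq:test} give
\begin{equation}\label{eq:easy}
h(\G)\le g(\G)\le\frac1\G\int_{-\G}^\G h(y)\dd y .
\end{equation}
In particular $g(\G)\to0$ as $\G\to\infty$.

\subsection{Adding one level}

\begin{proposition}\label{prop:step}
If $a$ is critical, then so is $a'$. Moreover the function $\tilde h$ attached to $a'$ by \eqref{eq:h} satisfies
\[
g(\G)\le\tilde h(\G)\le g(\G-r)+e^{-r},\qquad 0<r<\G .
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:moments} and~\ref{lem:minors},
\[
g(\G)\le\int\log\max(s,e^{-\G})\,\mu_{a'}(\mathrm ds)\le g(\G-r)+e^{-r}.
\]
Take $r=\G/2$ and let $\G\to\infty$. Monotone convergence gives $\int\log s\,\mu_{a'}(\mathrm ds)=0$, so $a'$ is critical. Subtracting this zero from the middle term turns it into $\int(-\log s-\G)^+\mu_{a'}(\mathrm ds)=\tilde h(\G)$.
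\end{proof}

Since $a_0=1$ is critical, all the $a_k$ are critical. From now on $h_k$ and $g_k$ are the functions attached to $a_k$. We have $h_0=0$ and, for $0<r<\G$,
\begin{equation}\label{eq:recursion}
h_k(\G)\le g_k(\G)\le h_{k+1}(\G)\le g_k(\G-r)+e^{-r}.
\end{equation}
From $\|a_k\|_1=k+1$ and \eqref{eq:h} we also get
\begin{equation}\label{eq:crude}
h_k\le\log(k+1),\qquad h_k(y)=0\ \text{ for }y\le-\log(k+1).
\end{equation}

\section{The proof of the main results}\label{sec:main}

Our results follow from three estimates on $h_k$, whose proofs are postponed.

\subsection{The three estimates}

\begin{proposition}\label{prop:fixed}
For every $k\ge2$, as $\G\to\infty$,
\[
h_k(\G)\sim\frac{\pi^2}{24}\,\frac{(\log\G)^{k-2}}{(k-2)!\;\G}\,.
\]
\end{proposition}

\begin{proposition}\label{prop:upper}
For all $k\ge2$, $p\in(0,1)$ and $\G>0$,
\[
h_k(\G)\le300\,k^3\,C_p^k\,\G^{-p}.
\]
\end{proposition}

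\begin{proposition}\label{prop:lower}
\textup{(i)} For all $q,\delta\in(0,1)$ there are $c>0$ and $k_0$ such that, for $k\ge k_0$ and $\G\ge1$,
\[
h_k(\G)\ge c\,(1-\delta)^{2k}\,\G^{-(1-q)}\min_{0\le p<1}C_p^k\,\G^{-p}.
\]

\textup{(ii)} There is $c_0>0$ such that $h_{k+2}(2^J)\ge c_0\,e^{-4J^2/k}$ for all integers $k,J\ge1$.
\end{proposition}

\subsection{The proof of Theorem~\ref{th:fixed}}

The function $N_k$ is nonincreasing. By \eqref{eq:h}, for $0<\G_-<\G<\G_+$,
\begin{equation}\label{eq:quotients}
\frac{h_k(\G)-h_k(\G_+)}{\G_+-\G}\le N_k(\G)\le\frac{h_k(\G_-)-h_k(\G)}{\G-\G_-}\,.
\end{equation}
Take $\G_\pm=(1\pm\delta)\G$. By Proposition~\ref{prop:fixed}, the two bounds are asymptotic to $h_k(\G)/((1\pm\delta)\G)$. Letting $\delta\to0$ gives $N_k(\G)\sim h_k(\G)/\G$, which is \eqref{eq:fixed}. \qed

\subsection{The proof of Theorem~\ref{th:growing} and Corollary~\ref{cor:price}}

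\begin{proof}[Proof of Theorem~\ref{th:growing}\textup{(i)}]
By \eqref{eq:quotients} with $\G_-=\G/2$ and Proposition~\ref{prop:upper},
\begin{equation}\label{eq:Nupper}
N_k(\G)\le1200\,k^3\,C_p^k\,\G^{-1-p}.
\end{equation}
The choice $p=p_\lambda$ gives the upper bound in \eqref{eq:interp}.

The minimum in Proposition~\ref{prop:lower}(i) equals $\G^{-\gamma(k/\log\G)}$. Since $\gamma$ is continuous, and $1-q$ and $\delta$ are arbitrarily small, we get $h_k(\G)\ge\G^{-\gamma(\lambda)+o(1)}$. Now fix $\eta>0$. Proposition~\ref{prop:upper} with $p=p_\lambda$ gives
\[
h_k(\G^{1+\eta})\le\G^{-\gamma(\lambda)-\eta p_\lambda+o(1)}=o\big(h_k(\G)\big).
\]
So \eqref{eq:quotients} with $\G_+=\G^{1+\eta}$ yields $N_k(\G)\ge\G^{-1-\eta-\gamma(\lambda)+o(1)}$. Finally let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:growing}\textup{(ii)}]
Throughout, $\G$ is large. Put
\[
\ell=\log\G,\qquad n=\lfloor\ell^2\rfloor,\qquad R=\ell^{5/2},\qquad b=\log(n+1).
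\]
The integer $J=\lceil\log_2(R\G)\rceil$ is at most $2\ell$, so $4J^2/(n-2)\le17$. Proposition~\ref{prop:lower}(ii) gives
\[
h_n(R\G)\ge h_n(2^J)\ge c_1:=c_0e^{-17}.
\]

Next we bound the increase of $h_k(R\G)$ in one step. Let $k<n$. By \eqref{eq:crude} we have $h_k\le h_k(\G)+b\,\mathbf 1_{[-b,\G]}$ on $\R$. Apply \eqref{eq:recursion} at $R\G$ with $r=\G$, and then \eqref{eq:test} with $w$ uniform on $[0,(R-1)\G]$. This gives
\[
h_{k+1}(R\G)\le h_k(\G)+\frac{b(\G+b)}{(R-1)\G}+e^{-\G}\le h_k(\G)+\frac{2b}R\,.
\]
Moreover $h_k(\G)\le h_k(R\G)+R\G N_k(\G)$ by \eqref{eq:quotients}. Summing over $k<n$ and using $h_0=0$, we obtain
\[
c_1\le nR\G\max_{k<n}N_k(\G)+\frac{2nb}R\,.
\]
The last term tends to $0$. Hence $\max_{k<n}N_k(\G)\ge c_1/(2\ell^{9/2}\G)\ge1/(\G\ell^5)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:price}]
The upper limit is at most $C_p$ by \eqref{eq:Nupper}. For the lower limit take $\lambda=1/H'(p)$, so that $\gamma(\lambda)=p-\lambda H(p)$, and $\G=e^{k/\lambda}$. Then \eqref{eq:interp} gives $\G^{1+p}N_k(\G)=e^{kH(p)+o(k)}$.
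\end{proof}

\begin{remark}
L\"uck asks whether, for torsion-free groups, the regular Fuglede--Kadison determinant is continuous on elements with a fixed finite support \cite[Question~9.11]{LuTw}. We do not answer this question, but we can restrict the modulus of continuity. Indeed $\log\det(a_k^*a_k)=0$, while $\log\det(a_k^*a_k+\varepsilon^2)\ge2h_k(|\log\varepsilon|)$. By Proposition~\ref{prop:fixed}, the modulus $O(1/|\log\varepsilon|)$ fails for $W_3$, and for $F$ it fails even after multiplication by any fixed power of $\log|\log\varepsilon|$.
\end{remark}

\section{A fixed number of levels}\label{sec:fixed}

Here we prove Proposition~\ref{prop:fixed}. Let $I_k(\G)=\int_{-\G}^\G h_k$. We show by induction on $k\ge1$ that
\begin{equation}\label{eq:Ik}
I_k(\G)\sim\frac{\pi^2}{24}\,\frac{(\log\G)^{k-1}}{(k-1)!}
\qquad\text{and}\qquad h_{k+1}(\G)\sim\frac{I_k(\G)}\G\,.
\end{equation}
For $k=1$ we have $X=\log|1+e^{i\theta}|$ with $\theta$ uniform on $[0,2\pi]$. Its Fourier series is $\sum_{m\ge1}(-1)^{m-1}\cos(m\theta)/m$, so $\E X^2=\pi^2/12$ and $I_1(\G)\to\pi^2/24$. Also, by \eqref{eq:crude} and integration, the two relations for $k$ imply the first relation for $k+1$. It remains to derive the second relation from the first, for a given $k$.

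By \eqref{eq:easy} we have $g_k(\G)\le I_k(\G)/\G$. For the matching lower bound we show that the variable $V$ of Lemma~\ref{lem:equilibrium} is rarely near the walls. The continuous function $h_k$ is not identically zero and is largest at $0$, so
\[
c:=\min\Big(\int_{-1}^0h_k,\ \int_0^1h_k\Big)>0 .
\]
Let $L=\G/(\log\G)^k$ and $K=[0,L+1]\cup[\G-L-1,\G]$. If $V\notin[L,\G-L]$, then $K$ contains $[V,V+1]$ or $[V-1,V]$. Integrating \eqref{eq:equilibrium} over $x\in K$ therefore gives
\[
c\,\Prob\big(V\notin[L,\G-L]\big)\le2(L+1)\,g_k(\G)=O(1/\log\G).
\]
Integrating \eqref{eq:equilibrium} over all of $[0,\G]$, we then get
\[
\G\,g_k(\G)\ge I_k(L)\,\Prob\big(V\in[L,\G-L]\big)\sim I_k(\G),
\]
because $\log L\sim\log\G$. Hence $g_k(\G)\sim I_k(\G)/\G$. Finally, \eqref{eq:recursion} with $r=2\log\G$ gives $h_{k+1}(\G)\sim g_k(\G)$. This proves \eqref{eq:Ik}. \qed

\section{The upper bound for many levels}\label{sec:upper}

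Here we prove Proposition~\ref{prop:upper}. The constant $C_p$ comes from the beta integral
\begin{equation}\label{eq:beta}
\int_0^zp\,x^{p-1}(z-x)^{-p}\dd x=C_p,\qquad z>0,\quad 0<p<1.
\end{equation}
Fix $n\ge2$ and put $b=\log(n+1)\le n$ and $A_k=2n^3\big((1+5/n)C_p\big)^k$. We claim that, for $0\le k\le n$,
\begin{equation}\label{eq:super}
h_k(y)\le A_k\,(y+b)^{-p}\qquad\text{for all }y>-b .
\end{equation}
Since $A_n\le2e^5n^3C_p^n$ and $2e^5<300$, the case $k=n$ proves the proposition.

If $-b<y\le n^2$, then $(y+b)^p\le2n^2$, and \eqref{eq:super} follows from $h_k\le n$. For $y>n^2$ we use induction on $k$, the case $k=0$ being trivial.

Assume \eqref{eq:super} for some $k<n$, and recall that $h_k$ vanishes on $(-\infty,-b]$. Use \eqref{eq:test} with $w(\mathrm dx)=\G^{-p}p\,x^{p-1}\mathrm dx$, and \eqref{eq:beta} with $z=v+b$. This gives
\[
g_k(\G)\le A_kC_p\,\G^{-p}\qquad\text{for every }\G>0 .
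\]
Let $y>n^2$ and $r=y/n$. Then $b\le y/n$, so
\[
\frac{y+b}{y-r}\le\frac{n+1}{n-1}\le1+\frac4n\,,\qquad
e^{-r}\le\frac ny\le\frac{2n}{y+b}\le\frac{A_k}n\,(y+b)^{-p}.
\]
By \eqref{eq:recursion}, and since $C_p\ge1$,
\[
h_{k+1}(y)\le A_kC_p\,(y-r)^{-p}+e^{-r}\le A_{k+1}\,(y+b)^{-p}.
\]
This completes the induction. \qed

\section{The lower bounds for many levels}\label{sec:lower}

Here we prove Proposition~\ref{prop:lower}. The function $h_k(y)$ is nonincreasing in $y>0$, and by \eqref{eq:recursion} it is nondecreasing in $k$. So Proposition~\ref{prop:fixed} for $k=2$ provides $c_0>0$ with
\begin{equation}\label{eq:seed}
h_k(y)\ge\frac{c_0}{\max(1,y)}\qquad\text{for all }k\ge2\text{ and }y>0 .
\end{equation}
We propagate this bound through the inequality $h_{k+1}\ge g_k$.

\subsection{Step 1: a local power law is enough}

\begin{lemma}\label{lem:local}
For all $q,\delta\in(0,1)$ there is $A>1$ with the following property. Let $k\ge0$, $p\in[0,q]$ and $m,\G>0$. If $h_k(y)\ge m\,(y/\G)^{-p}$ for all $y\in[\G/A,\G]$, then
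\[
h_{k+1}(\G)\ge(1-\delta)\,C_p\,m .
\]
\end{lemma}

\begin{proof}
For $p=0$ this follows from \eqref{eq:recursion}. Let $p>0$ and $A=\beta^{-2}$, with $\beta\in(0,1/2]$ to be chosen. Let $\xi$ have density $(1+\beta)^{-p}p\,s^{p-1}$ on $(0,1+\beta)$, and let $w$ be the law of $x=\G(\xi-\beta)^+$.

Fix $v\in[0,\G]$ and put $z=\beta+v/\G$. On the event $\xi\le z-\beta^2$ we have
\[
0\le v-x\le\G\min(1,z-\xi)\qquad\text{and}\qquad\min(1,z-\xi)\in[1/A,1].
\]
Since $h_k$ is nonincreasing on $[0,\infty)$, it follows that $h_k(v-x)\ge m\,(z-\xi)^{-p}$ on this event. Rescale by $z$ and use $\beta^2/z\le\beta$ and \eqref{eq:beta}:
\[
\int h_k(v-x)\,w(\mathrm dx)\ge\frac m{1+\beta}\int_0^{1-\beta}p\,s^{p-1}(1-s)^{-p}\dd s
\ge\frac m{1+\beta}\Big(C_p-\frac{2\beta^{1-q}}{1-q}\Big).
\]
As $C_p\ge1$, this is at least $(1-\delta)C_pm$ once $\beta$ is small in terms of $q$ and $\delta$. We conclude by \eqref{eq:test} and \eqref{eq:recursion}.
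\end{proof}

\subsection{Step 2: the proof of Proposition~\ref{prop:lower}(i)}

Fix $q$ and $\delta$, and take $A$ from Lemma~\ref{lem:local}. We compare $h_k$ with a profile whose local exponent varies slowly. For $k\ge1$ and $u\in\R$ let
\[
\Phi_k(u):=\max_{0\le p\le q}\big(pu-kH(p)\big),
\]
and let $p_*=p_*(k,u)$ be the maximizer. Since $H''\ge2$, we have
\[
pu-kH(p)\le\Phi_k(u)-k(p-p_*)^2\qquad\text{for }p\in[0,q].
\]
Add $pd$ to both sides and maximize over $p$. This gives the first of the following two inequalities, and the second is immediate from the definition:
\begin{equation}\label{eq:Phi}
\Phi_k(u+d)\le\Phi_k(u)+p_*d+\frac{d^2}{4k}\quad(d\in\R),\qquad
\Phi_{k+1}(u)\ge\Phi_k(u)-H(p_*).
\end{equation}

Choose $k_0\ge2$ with $\exp(-(\log A)^2/(4k_0))\ge1-\delta$. Fix $\G\ge1$, and set
\[
c=c_0\,e^{-k_0H(q)},\qquad \kappa_k=c\,(1-\delta)^{2k}\,\G^{-(1-q)}.
\]
We claim that, for all $k\ge k_0$,
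\begin{equation}\label{eq:sub}
h_k(y)\ge\kappa_k\,e^{-\Phi_k(\log y)}\qquad\text{for all }y\in(0,\G].
\end{equation}
The case $y=\G$ implies Proposition~\ref{prop:lower}(i).

The choices $p=0$ and $p=q$ show that $\Phi_{k_0}(u)\ge qu^+-k_0H(q)$. So for $k=k_0$ the right-hand side of \eqref{eq:sub} is at most
\[
c_0\,\G^{-(1-q)}\max(1,y)^{-q}\le\frac{c_0}{\max(1,y)}\,,
\]
and \eqref{eq:sub} follows from \eqref{eq:seed}.

Assume \eqref{eq:sub} for some $k\ge k_0$. Let $y\in(0,\G]$, $u=\log y$ and $p_*=p_*(k,u)$. By the first inequality in \eqref{eq:Phi}, for $y'\in[y/A,y]$,
\[
h_k(y')\ge(1-\delta)\,\kappa_k\,e^{-\Phi_k(u)}\,(y'/y)^{-p_*}.
\]
Lemma~\ref{lem:local} at the point $y$ and the second inequality in \eqref{eq:Phi} now give
\[
h_{k+1}(y)\ge(1-\delta)^2\kappa_k\,e^{H(p_*)-\Phi_k(u)}\ge\kappa_{k+1}\,e^{-\Phi_{k+1}(u)}.
\]
This proves \eqref{eq:sub}. \qed

\subsection{Step 3: the proof of Proposition~\ref{prop:lower}(ii)}

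When $k$ is of order $(\log\G)^2$, a loss of a constant factor at each level is too large. A test measure with two atoms avoids this loss.

\begin{lemma}\label{lem:two}
Let $m,\G>0$ and $\Delta\in[0,1)$. If $h_k(\G/2)\ge m$ and $h_k(\G)\ge m(1-\Delta)$, then $h_{k+1}(\G)\ge m/(1+\Delta)$.
\end{lemma}

\begin{proof}
Use \eqref{eq:test} with $w=(\delta_0+\Delta\,\delta_{\G/2})/(1+\Delta)$, and then \eqref{eq:recursion}. We need $h_k(v)+\Delta\,h_k(v-\G/2)\ge m$ for $v\in[0,\G]$. If $v\le\G/2$, the first term is at least $m$. If $v\ge\G/2$, the sum is at least $m(1-\Delta)+\Delta m=m$.
\end{proof}

Fix $J\ge1$ and let $\theta_k=(1+k/(4J))^{-1}$. We claim that, for all $k\ge0$,
\begin{equation}\label{eq:dyadic}
h_{k+2}(2^j)\ge c_0\,e^{-\theta_kj},\qquad j=0,1,\dots,J .
\end{equation}
For $k=0$, and for $j=0$, this follows from \eqref{eq:seed}.

Assume \eqref{eq:dyadic} for some $k$, and let $1\le j\le J$ and $\theta=\theta_k\le1$. Apply Lemma~\ref{lem:two} at $\G=2^j$, with $m=c_0e^{-\theta(j-1)}$ and $\Delta=1-e^{-\theta}\ge\theta/2$. We get
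\[
h_{k+3}(2^j)\ge\frac{c_0\,e^{-\theta j}}{1-\Delta^2}\ge c_0\,e^{-\theta j+\theta^2/4}\ge c_0\exp\Big(-\Big(\theta-\frac{\theta^2}{4J}\Big)j\Big).
\]
Since $\theta-\theta^2/(4J)\le\theta/(1+\theta/(4J))=\theta_{k+1}$, the claim holds for $k+1$.

For $k\ge1$ we have $\theta_k\le4J/k$, so \eqref{eq:dyadic} with $j=J$ gives $h_{k+2}(2^J)\ge c_0e^{-4J^2/k}$. \qed

\end{document}
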